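\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathbb P_1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dof}{\operatorname{dof}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp convergence rates of agglomeration-based multigrid schemes\\ for the Virtual Element Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the convergence rate of agglomeration-based geometric multigrid schemes for conforming Virtual Element discretizations of second-order elliptic problems. The known level-independent estimates assume that every edge of an agglomerate is comparable with its diameter, which keeps the ratio of the coarsest to the finest mesh size bounded. We drop this assumption, together with elliptic regularity and star-shapedness of the agglomerates, and we treat any fixed order in two and three dimensions. For a prolongation based on a local least-squares fit we prove matching upper and lower bounds for every cycle. In particular, if the agglomerates have bounded relative perimeter and the mesh size at most doubles from level to level, the W-cycle converges uniformly with one smoothing step. The V-cycle does not converge uniformly for any fixed number of smoothing steps. With the elliptic projector in place of the least-squares fit, the W-cycle can fail too. A reduced version of the method converges uniformly at linear cost.
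\end{abstract}

\noindent\textbf{Keywords}: geometric multigrid, agglomeration, virtual element method, W-cycle, small edges, lower bounds

\medskip
\noindent\textbf{AMS}: 65N22, 65N30, 65N55

\section{Introduction}

The Virtual Element Method (VEM) \cite{basic} accepts polytopal elements of very general shape, so a mesh hierarchy for a multigrid solver can be produced from one fine mesh by merging elements. Solvers of this kind were analysed for discontinuous Galerkin methods in \cite{AHHSV,AP}. For the VEM, a $p$-multigrid method is studied in \cite{AMV} and a scheme with reduced basis transfer operators in \cite{ABC}.

The work closest to ours is that of Antonietti, Berrone, Busetto and Verani \cite{ABBV}. They consider the lowest order VEM on a convex polygon with a constant coefficient. Using the theory of \cite{BPX,Duan}, they obtain two-level, W-cycle and V-cycle estimates that do not depend on the mesh size or on the number of levels, with sufficiently many smoothing steps if the coarse forms are not inherited. The constants depend on a lower bound $\rho_0$ for the ratio between the length of an edge and the diameter of its element. An agglomerate keeps all the fine edges on its boundary, so the coarsest mesh size $\delta_1$ and the finest mesh size $h$ then satisfy $\delta_1\le h/\rho_0$. The case $\delta_1/h\to\infty$, which is the one multigrid is designed for, is therefore left open.

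Coarse faces made of arbitrarily many fine faces were recently treated by Badia and Manyer \cite{BM1} for hybrid high-order methods. Assuming $H^2$ regularity and star-shaped agglomerates, they prove uniform bounds for the V-cycle with sufficiently many patch smoothing steps and for the variable V-cycle preconditioner. In \cite{BM2} they use such solvers to precondition conforming finite elements. Piecewise polynomial coarse spaces on agglomerates are also used in \cite{PFH}, with an estimate for a fixed ratio of mesh sizes.

In this paper we settle the case $\delta_1/h\to\infty$ for the coarse spaces and the Gauss--Seidel smoother of \cite{ABBV}. The domain need not be convex, the coefficient is only bounded and elliptic, the dimension is $d=2$ or $3$, and the order of the VEM is arbitrary. In the prolongation of \cite{ABBV} we replace the elliptic projector by a least-squares fit. Let $\sigma$ be the contraction number, $\delta_j$ the mesh size of level $j$, and $P_j$ the number of visits to level $j$ in one cycle. If the agglomerates of level $j$ have perimeter of order $\delta_j^{d-1}$, our main result (Theorem~\ref{thm:main}) states that, for any fixed number $\nu\ge1$ of smoothing steps,
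\begin{equation}\label{eq:intro}
\frac1{1-\sigma}\eqsim\max_{j}\frac{\delta_j}{h\,P_j}.
\end{equation}
Thus the W-cycle converges uniformly with one smoothing step for coarsening ratios up to $2$ and for no larger ratio, whereas the V-cycle has $1-\sigma\eqsim h/\delta_1$. The theorem also covers agglomerates with fractal boundaries. Formula \eqref{eq:intro} holds for suitably scaled non-inherited forms with any ordering of the unknowns. For inherited forms it holds with a suitable ordering or with Richardson smoothing; for an arbitrary ordering our upper bound has an extra logarithmic factor.

We also analyse the unmodified prolongation of \cite{ABBV}. Its V-cycle fails to converge uniformly on every family of hierarchies with $\delta_1/h\to\infty$ (Theorem~\ref{thm:elliptic}). Its W-cycle fails on a family on which the least-squares version succeeds (Theorem~\ref{thm:example}), so the change of projector is needed. Finally, on reduced coarse spaces every admissible hierarchy has a uniformly convergent cycle of linear cost, for both kinds of forms and any ordering (Theorem~\ref{thm:cost}).

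W-cycle estimates are usually derived from two-level estimates by perturbation, see for instance \cite{XuZhang}. We use instead a multilevel decomposition, as in the regularity-free V-cycle theory \cite{BPWX,XZ,Vass}, but we give level $j$ the weight $1/P_j$.

Section~\ref{sec:model} fixes the model problem and Section~\ref{sec:mg} the algorithms. The hierarchy and the prolongation are described in Sections~\ref{sec:coarse} and~\ref{sec:prol}. Section~\ref{sec:abstract} contains the abstract estimate, which is applied in Section~\ref{sec:conv}. Section~\ref{sec:cost} deals with the cost, and Section~\ref{sec:concl} lists what remains open.

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $d$, the order of the VEM, the bounds on the coefficient and the constants in Assumptions~\ref{A1}--\ref{A3}. We write $x\eqsim y$ if $x\lesssim y\lesssim x$. The space of affine functions is $\PP$, the $H^1(U)$ seminorm is $|\cdot|_{1,U}$, and $|\cdot|_1:=|\cdot|_{1,\Omega}$.

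\section{Model problem}\label{sec:model}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope, and let $\mu\in L^\infty(\Omega)^{d\times d}$ be symmetric and uniformly positive definite. Given $f\in L^2(\Omega)$, we seek $u\in H^1_0(\Omega)$ with
\[
(\mu\nabla u,\nabla v)_{L^2(\Omega)}=(f,v)_{L^2(\Omega)}\qquad\forall v\in H^1_0(\Omega).
\]

Let $\T_J$ be a conforming polytopal mesh of size $h$; for $d=2$, a face means an edge. Let $V_J\subset H^1_0(\Omega)$ be a conforming virtual element space of fixed order $k\ge1$, with local spaces $V^K\supset\PP$ and symmetric discrete form $\A_J=\sum_{K\in\T_J}\A_J^K$. We want to solve the linear system associated with $\A_J$.

The degrees of freedom $\dof_i$ are the values at the vertices, and point values or scaled moments on edges, faces and elements. We call the index $i$ a \emph{node} and denote by $\N(K)$ the set of nodes of $K$. The trace of $v\in V^K$ on a face is determined by the degrees of freedom on the closed face, and $|\dof_i(g)|\lesssim\|g\|_{L^\infty(K)}$ for $g\in C^0(\overline K)$ and $i\in\N(K)$. We set
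\[
\|v\|_K^2:=h^{d-2}\sum_{i\in\N(K)}\dof_i(v)^2 .
\]

\begin{assumption}\label{A1}
For all $K\in\T_J$ and $v\in V^K$ we have $\#\N(K)\lesssim1$ and
\[
\|v\|_K\eqsim h^{-1}\|v\|_{L^2(K)},\qquad
\A_J^K(v,v)\eqsim|v|_{1,K}^2\eqsim\min_{c\in\mathbb R}\|v-c\|_K^2 .
\]
\end{assumption}

These are the usual norm equivalences on shape-regular quasi-uniform meshes, see \cite{CH} for $d=2$ and \cite{HY} for $d=3$. They also hold for Lagrange finite elements. We require them on the finest level only.

\section{Multigrid algorithms}\label{sec:mg}

Let $V_1,\dots,V_J$, $J\ge2$, be finite-dimensional spaces. Each carries an inner product $(\cdot,\cdot)_j$ with norm $\|\cdot\|_j$, an ordered orthogonal basis, and a symmetric positive definite form $\A_j(u,v)=(A_ju,v)_j$. We split $A_j=L_j+D_j+L_j^T$ into its strictly lower triangular, diagonal and strictly upper triangular parts, and put $M_j:=D_j+L_j$. For a positive definite operator $X$ on $V_j$ we write $\|v\|_X^2:=(Xv,v)_j$.

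Let $I_{j-1}^j:V_{j-1}\to V_j$ be prolongations, with transposes $I_j^{j-1}$ and products $I_j^l:=I_{l-1}^l\cdots I_j^{j+1}$ for $l\ge j$. All the forms that we use satisfy
\begin{equation}\label{eq:H}
\A_j(I_{j-1}^jz,I_{j-1}^jz)\le\A_{j-1}(z,z)\qquad\forall z\in V_{j-1},\quad j=2,\dots,J.
\end{equation}

Fix integers $\nu\ge1$ and $p_2,\dots,p_J\ge1$. On level $1$ the system is solved exactly. For $j\ge2$, one cycle for $A_jx=g$ consists of three steps.
\begin{enumerate}
\item Apply $\nu$ Gauss--Seidel sweeps, alternating between $x\leftarrow x+M_j^{-1}(g-A_jx)$ and $x\leftarrow x+M_j^{-T}(g-A_jx)$.
\item Starting from $z=0$, apply $p_j$ cycles of level $j-1$ to $A_{j-1}z=I_j^{j-1}(g-A_jx)$. Set $x\leftarrow x+I_{j-1}^jz$.
\item Apply the adjoints of the sweeps of Step 1 in reverse order.
\end{enumerate}
The choice $p_j\equiv p$ is the $p$-cycle; $p=1$ gives the V-cycle and $p=2$ the W-cycle. Level $j$ is visited
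\[
P_j:=p_{j+1}\cdots p_J\qquad(P_J:=1)
\]
times. Let $S_j$ be the error operator of Step 1 and $S_j^*$ its $\A_j$-adjoint. The error operator $\Id-B_jA_j$ of the cycle is given by $B_1=A_1^{-1}$ and
\begin{equation}\label{eq:rec}
\begin{aligned}
\Id-B_jA_j&=S_j^*\big(\Id-I_{j-1}^j\widetilde B_{j-1}I_j^{j-1}A_j\big)S_j,\\
\Id-\widetilde B_{j-1}A_{j-1}&=(\Id-B_{j-1}A_{j-1})^{p_j}.
\end{aligned}
\end{equation}
The contraction number is $\sigma:=\|\Id-B_JA_J\|_{A_J}$.

\section{Coarsening strategy}\label{sec:coarse}

For $j=J,\dots,2$, the mesh $\T_{j-1}$ is obtained by merging elements of $\T_j$. The elements merged into $E$ are its \emph{children}. Let $\delta_j$ be the largest diameter in $\T_j$, so that $\delta_J=h$.

For $E\in\T_j$ with $j<J$, let $\N(E)$ be the set of fine nodes on $\partial E$. For all $j$ put $\N_j:=\bigcup_{E\in\T_j}\N(E)$. Then $\N_1\subset\dots\subset\N_J$. For $j<J$, the space $V_j$ consists of the vectors $u=(\dof_i(u))_{i\in\N_j}$ that vanish on $\partial\Omega$, with the nodal basis $\{\varphi_i^j\}$. For $d=2$ and $k=1$ these are the degrees of freedom of the virtual element space on $\T_j$ used in \cite{ABBV}. We set
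\[
\|u\|_j^2:=h^{d-2}\sum_{i\in\N_j}\dof_i(u)^2,\qquad
\|u\|_E^2:=h^{d-2}\sum_{K\in\T_J,\,K\subset E}\ \sum_{i\in\N(K)\cap\N(E)}\dof_i(u)^2 .
\]
These norms are applied to functions through their degrees of freedom. The multiplicities in $\|\cdot\|_E$ make it additive: if $r$ is given on $\N(E)$ and extended by zero to the other nodes, then
\begin{equation}\label{eq:add}
\sum_{F\text{ child of }E}\|r\|_F^2=\|r\|_E^2 .
\end{equation}

\begin{assumption}\label{A2}
Every $E\in\T_j$ contains a ball of radius $\gtrsim\delta_j$. Moreover $\delta_{j-1}\lesssim\delta_j$, and there is $\theta\in(0,1)$ such that $\delta_l\lesssim\theta^{\,l-j}\delta_j$ for $j\le l$.
\end{assumption}

\begin{assumption}\label{A3}
There is $s\in[d-1,d)$ such that $\#\N(E)\eqsim n_j:=(\delta_j/h)^s$ for all $j$ and all $E\in\T_j$.
\end{assumption}

The main case is $s=d-1$. If the fine faces have measure $\eqsim h^{d-1}$, Assumption~\ref{A3} then only says that $|\partial E|\lesssim\delta_j^{d-1}$, since the reverse bound follows from Assumption~\ref{A2}. Larger values of $s$ describe fractal boundaries. The agglomerates need not be star-shaped or even connected.

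By Assumption~\ref{A2}, a ball of radius $\lesssim\delta_j$ meets a bounded number of elements of $\T_j$. Hence every element has a bounded number of neighbours and children, and $\|u\|_j^2\eqsim\sum_{E\in\T_j}\|u\|_E^2$. We shall use the quantities
\[
m_j:=(\delta_j/h)^{s-d+2},\qquad \varepsilon_j:=(h/\delta_j)^{d-s}.
\]
For $s=d-1$ we have $m_j=1/\varepsilon_j=\delta_j/h$. For $d=2$, $m_j$ is comparable with the number of edges of an element of $\T_j$. By Assumption~\ref{A2}, both $m_j$ and $1/\varepsilon_j$ grow geometrically as $j$ decreases. Since $h^{d-2}n_j=m_j\delta_j^{d-2}$,
\begin{equation}\label{eq:sup}
\|g\|_E^2\lesssim m_j\delta_j^{d-2}\|g\|_{L^\infty(E)}^2\qquad\forall g\in C^0(\overline E),\quad E\in\T_j .
\end{equation}

\section{Prolongation operator}\label{sec:prol}

For $E\in\T_j$, let $\Pi_Eu\in\PP$ be the minimizer of $\|u-q\|_E$ over $q\in\PP$. Least-squares fits of the boundary degrees of freedom are familiar from serendipity virtual elements \cite{serendipity}. A node of $\N_j\setminus\N_{j-1}$ is interior to exactly one element of $\T_{j-1}$, so we may define
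\begin{equation}\label{eq:prol}
\dof_i(I_{j-1}^ju):=
\begin{cases}
\dof_i(u)& i\in\N_{j-1},\\
\dof_i(\Pi_Eu)& i\in\N_j\setminus\N_{j-1}\text{ interior to }E\in\T_{j-1}.
\end{cases}
\end{equation}
With the elliptic projector in place of $\Pi_E$, this is the prolongation of \cite{ABBV}. We return to that choice in Section~\ref{sec:elliptic}.

Let $\nabla_Eu:=|E|^{-1}\int_{\partial E}u\,\mathbf n$ be the mean gradient, which is determined by the values on $\N(E)$. For $j<J$ we consider the virtual element form $\widehat\A_j:=\sum_{E\in\T_j}\widehat\A_j^E$, where
\[
\widehat\A_j^E(u,u):=(\mu\nabla_Eu,\nabla_Eu)_{L^2(E)}+\|\mu\|_{L^\infty(E)}\|u-\Pi_Eu\|_E^2 .
\]

\begin{definition}[Inherited and non-inherited forms]\label{def:forms}
The inherited forms are $\A_j(u,v):=\A_J(I_j^Ju,I_j^Jv)$. The non-inherited forms are $\A_j:=\alpha_j\widehat\A_j$, where $\widehat\A_J:=\A_J$, $\alpha_J:=1$, and $\alpha_{j-1}$ is the smallest number $\ge\alpha_j$ for which \eqref{eq:H} holds.
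\end{definition}

We shall see that $\alpha_j\lesssim1$. Any bounded factors for which \eqref{eq:H} holds would do, for instance those obtained by imposing \eqref{eq:H} element by element.

\section{The abstract framework}\label{sec:abstract}

This section uses only the notation of Section~\ref{sec:mg}. The smoother enters through
\[
\omega_j:=\|D_j^{-1/2}A_jD_j^{-1/2}\|\ge1,\qquad \tau_j:=\|D_j^{-1/2}M_jD_j^{-1/2}\|^2\ge1 .
\]
A \emph{decomposition} of $v\in V_J$ is a sequence $v_j\in V_j$, $j=1,\dots,J$, with $v_J=v$. Its increments are $w_j:=v_j-I_{j-1}^jv_{j-1}$. For the V-cycle with inherited forms, estimates of the following type come from the Xu--Zikatanov identity \cite{XZ,Vass}. The point here is the weights.

\begin{theorem}\label{thm:abstract}
Assume \eqref{eq:H}. Then $B_J$ is symmetric and $0<B_J\le A_J^{-1}$, so that
\[
\frac1{1-\sigma}=\max_{v\ne0}\frac{(B_J^{-1}v,v)_J}{\A_J(v,v)} .
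\]
For every $v\in V_J$, with the minima taken over all decompositions of $v$,
\begin{equation}\label{eq:abstract}
\frac1{4\nu}\min\sum_{j=2}^J\frac{\|w_j\|_{D_j}^2}{P_j}
\le(B_J^{-1}v,v)_J\le
5\min\sum_{j=2}^J\frac{\tau_j\|w_j\|_{D_j}^2+\omega_j\|v_{j-1}\|_{A_{j-1}}^2}{P_j}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The smoother.} Fix $j\ge2$ and omit this index. For an error $e\in V_j$, let $c_1,\dots,c_\nu$ be the corrections made in Step 1, and let $c:=\sum_ac_a=e-Se$. Since $M+M^T-A=D$, sweep number $a$ lowers the squared energy norm by $\|c_a\|_D^2$. Thus
\[
\Delta(e):=\|e\|_A^2-\|Se\|_A^2=2\A(e,c)-\|c\|_A^2=\sum_{a=1}^\nu\|c_a\|_D^2 .
\]
It follows that
\begin{equation}\label{eq:three}
\|c\|_D^2\le\nu\Delta(e),\qquad\|Ae\|_{D^{-1}}^2\le\tau\Delta(e),\qquad\|c\|_A^2\le2\omega\Delta(e).
\end{equation}
The first bound is the Cauchy--Schwarz inequality. The second holds because $Ae$ equals $Mc_1$ or $M^Tc_1$. For even $\nu$, the operator $S$ is $\A$-symmetric with spectrum in $[0,1]$, so $\|c\|_A^2\le\Delta(e)$. For odd $\nu$, we apply this to the first $\nu-1$ sweeps and use $\|c_\nu\|_A^2\le\omega\|c_\nu\|_D^2$ to get $\|c\|_A^2\le(1+\omega)\Delta(e)$. This proves the third bound.

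By \eqref{eq:three}, $\|S\|_A<1$. Hence $X:=(\Id-S^*S)A^{-1}$ is symmetric positive definite, with $(XAe,Ae)=\Delta(e)$. For $v,y\in V_j$ put
\[
\Phi(v,y):=\|v-S^*y\|_{X^{-1}}^2=\max_{e\in V_j}\big\{2\A(v-y,e)+2\A(y,c)-\Delta(e)\big\}.
\]
The last two bounds in \eqref{eq:three} give
\begin{equation}\label{eq:Phiup}
\Phi(v,y)\le2\tau\|v-y\|_D^2+4\omega\|y\|_A^2 .
\end{equation}
Since $\Id-S$ is invertible, we can choose $e$ with $2c=v-y$. The expression in braces is then $\Delta(e)+2\|c\|_A^2+2\A(y,c)$. The first bound in \eqref{eq:three} gives
\begin{equation}\label{eq:Philow}
\Phi(v,y)\ge\frac1{4\nu}\|v-y\|_D^2+\frac12\|v\|_A^2-\frac12\|y\|_A^2 .
\end{equation}

\emph{The recursion.} By \eqref{eq:rec}, $B_j=X+T\widetilde B_{j-1}T^T$ with $T:=S_j^*I_{j-1}^j$. If $0<B_{j-1}\le A_{j-1}^{-1}$, the same is true of $\widetilde B_{j-1}$. Then $B_j>0$, and $B_j\le A_j^{-1}$ by \eqref{eq:H} and \eqref{eq:rec}. This proves the first assertion by induction. The standard formula for the inverse of such a sum reads
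\begin{equation}\label{eq:inf}
(B_j^{-1}v,v)_j=\min_{z\in V_{j-1}}\big\{(\widetilde B_{j-1}^{-1}z,z)_{j-1}+\Phi(v,I_{j-1}^jz)\big\}.
\end{equation}
For $t\in[0,1)$ and an integer $p\ge1$,
\[
\frac12+\frac1p\Big(\frac1{1-t}-\frac12\Big)\le\frac1{1-t^p}\le1+\frac1{p(1-t)} .
\]
The left inequality is $\tanh(px)\le p\tanh x$ with $t=\exp(-2x)$. The right one is $pt^p\le1+t+\dots+t^{p-1}$. We apply them to the eigenvalues of $\Id-B_{j-1}A_{j-1}$. With $G_j:=B_j^{-1}-\frac12A_j$, this yields
\begin{equation}\label{eq:tilde}
\tfrac12A_{j-1}+p_j^{-1}G_{j-1}\le\widetilde B_{j-1}^{-1}\le A_{j-1}+p_j^{-1}B_{j-1}^{-1}.
\end{equation}
From \eqref{eq:inf}, \eqref{eq:tilde}, \eqref{eq:Phiup} and \eqref{eq:H} we obtain, for any decomposition,
\[
(B_j^{-1}v_j,v_j)_j\le p_j^{-1}(B_{j-1}^{-1}v_{j-1},v_{j-1})_{j-1}+2\tau_j\|w_j\|_{D_j}^2+5\omega_j\|v_{j-1}\|_{A_{j-1}}^2 .
\]
For $j=2$ the first term can be dropped, because $\widetilde B_1^{-1}=A_1$. Iteration gives the upper bound in \eqref{eq:abstract}. Using \eqref{eq:Philow} in place of \eqref{eq:Phiup}, we get
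\[
(G_jv,v)_j\ge\min_{z\in V_{j-1}}\Big\{p_j^{-1}(G_{j-1}z,z)_{j-1}+\frac1{4\nu}\|v-I_{j-1}^jz\|_{D_j}^2\Big\}.
\]
Since $G_1\ge0$ and $B_J^{-1}\ge G_J$, iteration gives the lower bound.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

Assumptions~\ref{A1}--\ref{A3} are in force from now on. In Section~\ref{sec:stab} we estimate the prolongations, the forms and the smoother. The main theorem is proved in Section~\ref{sec:rate}, and the elliptic projector is studied in Section~\ref{sec:elliptic}.

\subsection{Stability estimates}\label{sec:stab}

\begin{lemma}\label{lem:affine}
For $E\in\T_j$ and $q\in\PP$ we have $\|q\|_E^2\eqsim m_j\delta_j^{d-2}\|q\|_{L^\infty(E)}^2$.
\end{lemma}

\begin{proof}
Let $\|q\|_{L^\infty(E)}=1$. Then $|\nabla q|\lesssim1/\delta_j$ by Assumption~\ref{A2}. In view of \eqref{eq:sup}, it suffices to find $\gtrsim n_j$ vertices in $\N(E)$ at which $|q|\gtrsim1$. The maximum of $|q|$ is attained at one such vertex, so we may assume that $\delta_j/h$ exceeds any fixed constant.

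Let $s=d-1$. The ball of Assumption~\ref{A2} contains a ball $U$ of radius $\gtrsim\delta_j$ on which $|q|\ge c\gtrsim1$. Consider the parallel rays that leave the points of $U$ in a direction in which $|q|$ does not decrease. Each meets $\partial E$ within distance $h$ of a vertex in $\N(E)$, and $|q|\ge c/2$ at that vertex. The balls of radius $h$ around these vertices have projections along the rays that cover the projection of $U$. Hence there are $\gtrsim(\delta_j/h)^{d-1}$ of them.

Let $s>d-1$. Each node in $\N(E)$ belongs to a fine face in $\partial E$, so $\N(E)$ contains $\gtrsim n_j$ vertices. For a fixed $\eta\le1/2$, the set $\{x\in\overline E:|q(x)|\le\eta\}$ lies in a slab of width $4\eta\delta_j$. Choose $l\ge j$ with $\delta_l\eqsim\eta\delta_j$. The set meets $\lesssim\eta^{1-d}$ closed elements of $\T_l$. Since $\N_j\subset\N_l$, it contains $\lesssim\eta^{1-d}n_l\eqsim\eta^{s-d+1}n_j$ vertices of $\N(E)$. For small $\eta$ this is at most half of them.
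\end{proof}

For $E\in\T_j$, a child $F$ of $E$ and $q\in\PP$, the lemma gives
\begin{equation}\label{eq:affine}
|q|_{1,E}\lesssim m_j^{-1/2}\|q\|_E,\qquad
h^{-1}\|q\|_{L^2(E)}\lesssim\varepsilon_j^{-1/2}\|q\|_E,\qquad
\|q\|_F\lesssim\|q\|_E .
\end{equation}
The projector $\Pi_E$ reproduces $\PP$ and is bounded in $\|\cdot\|_E$. Therefore
\begin{gather}
\tn u_E^2:=\min_{q\in\PP}\big(|q|_{1,E}^2+\|u-q\|_E^2\big)\eqsim|\Pi_Eu|_{1,E}^2+\|u-\Pi_Eu\|_E^2,\label{eq:triple}\\
\sum_{F\text{ child of }E}\|I_j^{j+1}u-q\|_F^2\lesssim\|u-q\|_E^2\qquad\forall q\in\PP .\label{eq:onestep}
\end{gather}
Iterating \eqref{eq:onestep} would lose a constant factor on every level. The orthogonality of $\Pi_E$ prevents this loss.

\begin{proposition}\label{prop:stab}
For $u\in V_j$ and $E\in\T_j$,
\[
|I_j^Ju|_{1,E}\lesssim\tn u_E,\qquad\|I_j^Ju\|_J\lesssim\varepsilon_j^{-1/2}\|u\|_j .
\]
\end{proposition}

\begin{proof}
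For $j\le l\le J$ let $u_l:=I_j^lu$, and let $q_l$ be the piecewise affine function equal to $\Pi_Fu_l$ on each $F\in\T_l$ with $F\subset E$. Summing over these $F$, put
\[
a_l^2:=\sum_F\|u_l-q_l\|_F^2,\qquad e_l^2:=\sum_F\|q_l-q_{l-1}\|_F^2\quad(l>j).
\]
Let $F\in\T_l$ be a child of $F'$, and let $r$ be $u_{l-1}-\Pi_{F'}u_{l-1}$ on $\N(F')$, extended by zero. By \eqref{eq:prol}, $u_l-\Pi_{F'}u_{l-1}=r$ on $\N(F)$. Hence on $F$ we have $q_l-q_{l-1}=\Pi_Fr$ and $u_l-q_l=r-\Pi_Fr$. Pythagoras' theorem and \eqref{eq:add} give
\[
a_l^2+e_l^2=a_{l-1}^2 .
\]
So all the $a_l$ and $e_l$ are at most $a_j=\|u-\Pi_Eu\|_E$. On each fine element write $u_J=q_j+\sum_{l>j}(q_l-q_{l-1})+(u_J-q_J)$. By \eqref{eq:affine} and Assumption~\ref{A1},
\begin{align*}
|u_J|_{1,E}&\lesssim|q_j|_{1,E}+\sum_{l>j}m_l^{-1/2}e_l+a_J\lesssim|\Pi_Eu|_{1,E}+a_j,\\
h^{-1}\|u_J\|_{L^2(E)}&\lesssim\varepsilon_j^{-1/2}\|q_j\|_E+\sum_{l>j}\varepsilon_l^{-1/2}e_l+a_J\lesssim\varepsilon_j^{-1/2}\|u\|_E,
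\end{align*}
since both sums are geometric. The first claim follows from \eqref{eq:triple}. The second follows by summing over $E$ and using Assumption~\ref{A1}.
\end{proof}

We need two facts about the strictly lower triangular part $L$ of a positive semidefinite $n\times n$ matrix $A$. First, $\|L\|\le\frac12\log_2(2n)\|A\|$ \cite{Oswald}. Second, after a suitable simultaneous permutation of rows and columns, $\|L\|\le C\|A\|$ with an absolute constant $C$ \cite[Theorem 3]{OZ}.

\begin{proposition}\label{prop:forms}
Both families of forms in Definition~\ref{def:forms} have the following properties.
\begin{itemize}
\item[(a)] $\A_j=\sum_{E\in\T_j}\A_j^E$, where $\A_j^E$ depends only on the values on $\N(E)$ and $0\le\A_j^E(u,u)\lesssim\tn u_E^2\le\|u\|_E^2$.
\item[(b)] $\|u\|_{D_j}\eqsim\|u\|_j$ and $\omega_j\lesssim1$.
\item[(c)] For the non-inherited forms, $\tau_j\lesssim1$ for every ordering of the nodes. For the inherited forms, $\tau_j\lesssim1$ for a suitable ordering and $\tau_j\lesssim(1+J-j)^2$ for every ordering.
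\end{itemize}
\end{proposition}

\begin{proof}
(a) For the inherited forms this is Proposition~\ref{prop:stab}. For the others, let $r$ be given on $\N(E)$, $E\in\T_j$. Its extension by zero defines a piecewise virtual function on $E$ with $H^1$ seminorm $\lesssim\|r\|_E$ and mean gradient $\nabla_Er$. The support of this function has measure $\lesssim n_jh^d\eqsim\varepsilon_j|E|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:meangrad}
\|\nabla_Er\|_{L^2(E)}^2\lesssim\varepsilon_j\|r\|_E^2 .
\end{equation}
Taking $r=u-\Pi_Eu$ and using \eqref{eq:triple}, we find $\widehat\A_j^E(u,u)\eqsim\tn u_E^2$. It remains to bound $\alpha_j$.

Let $E\in\T_{j-1}$ with $j<J$, let $r=u-\Pi_Eu$ be extended by zero, and let $u':=I_{j-1}^ju$. On a child $F$ of $E$,
\[
\nabla_Fu'-\nabla_Eu=\nabla_Fr-\nabla_Er,\qquad\|u'-\Pi_Fu'\|_F\le\|r\|_F .
\]
Since $\|\mu\|_{L^\infty(F)}\le\|\mu\|_{L^\infty(E)}$, the relations \eqref{eq:add} and \eqref{eq:meangrad} yield
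\[
\sum_F\widehat\A_j^F(u',u')\le(1+C\varepsilon_j^{1/2})\,\widehat\A_{j-1}^E(u,u).
\]
This also holds for $j=J$, by Proposition~\ref{prop:stab} and $\varepsilon_J=1$. Hence $\alpha_j\le\prod_l(1+C\varepsilon_l^{1/2})\lesssim1$.

(b) By (a), $\|D_j\|\le\|A_j\|\lesssim1$. Let $i\in\N_j$ be a node not on $\partial\Omega$. Some fine element $K$ contains $i$ and a vertex $i'\in\N_j\setminus\{i\}$. This is clear for $j=J$, and for $j<J$ the node lies on a closed fine face in the boundary of an agglomerate. The function $v:=I_j^J\varphi_i^j$ has $\dof_i(v)=1$ and $\dof_{i'}(v)=0$. By \eqref{eq:H} and Assumption~\ref{A1},
\[
\A_j(\varphi_i^j,\varphi_i^j)\ge\A_J(v,v)\gtrsim h^{d-2}\min_{c\in\mathbb R}\big\{(1-c\,\dof_i(1))^2+c^2\big\}\gtrsim\|\varphi_i^j\|_j^2 .
\]
Thus $D_j\gtrsim\Id$, and (b) follows.

(c) By (b), $\tau_j\lesssim1+\|L_j\|^2$. The operator $L_j$ is the sum of the strictly lower triangular parts of the local matrices, and each node belongs to a bounded number of elements. It therefore suffices to bound these local parts. For $j=J$ they have bounded size.

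For the non-inherited forms with $j<J$, note that $\|u-\Pi_Eu\|_E^2=\|u\|_E^2-\|\Pi_Eu\|_E^2$. So the local matrix is a diagonal matrix plus a matrix of rank at most $2d+1$ and bounded norm. The latter has bounded Frobenius norm, and so does its triangular part.

For the inherited forms, we apply the first fact above to the local matrices, using $\log(2\#\N(E))\lesssim1+J-j$, and the second fact to $A_j$.
\end{proof}

\subsection{The convergence rate}\label{sec:rate}

The upper bound rests on the fact that the errors of local affine approximation of an $H^1$ function are square summable over all scales. The next lemma is a discrete form of this classical fact, compare \cite{Dorronsoro}.

\begin{lemma}\label{lem:approx}
Let $v\in V_J$. For $j=2,\dots,J$ there are numbers $\gamma_j$ and polynomials $q_E\in\PP$, $E\in\T_{j-1}$, such that $\sum_j\gamma_j^2\lesssim|v|_1^2$ and
\[
\sum_{E\in\T_{j-1}}|q_E|_{1,E}^2\lesssim|v|_1^2,\qquad
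\sum_{E\in\T_{j-1}}\ \sum_{F\text{ child of }E}\|v-q_E\|_F^2\le m_j\gamma_j^2 .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^d)$. Let $g_j$ be obtained from $v$ by restricting its Fourier transform to $\{|\xi|\le1/\delta_j\}$. If $g$ has its Fourier transform supported in this ball, and $\{U\}$ is a family of balls of radius $\eqsim\delta_j$ with bounded overlap, the scaled embedding $H^2(U)\subset L^\infty(U)$ gives
\begin{equation}\label{eq:sampling}
\delta_j^d\sum_U\|g\|_{L^\infty(U)}^2\lesssim\sum_{a=0}^2\delta_j^{2a}\|\nabla^ag\|^2\lesssim\|g\|^2 .
\end{equation}
We use this for balls containing the elements of $\T_j$ or of $\T_{j-1}$.

For $E\in\T_{j-1}$ let $q_E$ be the first order Taylor polynomial of $g_j$ at a point of $E$. By \eqref{eq:sampling}, $\sum_E|q_E|_{1,E}^2\lesssim\|\nabla g_j\|^2\le|v|_1^2$. By \eqref{eq:sup} and \eqref{eq:sampling},
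\[
\sum_E\sum_F\|g_j-q_E\|_F^2\lesssim m_j\delta_j^2\|\nabla^2g_j\|^2 .
\]
Assumption~\ref{A2} gives $\sum_{j:\,\delta_j|\xi|\le1}\delta_j^2|\xi|^2\lesssim1$, so $\sum_j\delta_j^2\|\nabla^2g_j\|^2\lesssim|v|_1^2$ by Plancherel's theorem. It remains to prove
\begin{equation}\label{eq:tail}
\sum_jm_j^{-1}\|v-g_j\|_j^2\lesssim|v|_1^2 .
\end{equation}

On a fine element $K$, compare both $v$ and $g_J$ with the value of $g_J$ at a point of $K$. Assumption~\ref{A1} gives
\[
\|v-g_J\|_K\lesssim h^{-1}\|v-g_J\|_{L^2(K)}+h^{d/2}\|\nabla g_J\|_{L^\infty(K)} .
\]
Since $\|v-g_J\|\le h|v|_1$, we get $\|v-g_J\|_J\lesssim|v|_1$ from \eqref{eq:sampling}. Next, let $\beta_l:=\|\nabla(g_l-g_{l-1})\|$, so that $\sum_l\beta_l^2\le|v|_1^2$. By \eqref{eq:sup}, \eqref{eq:sampling} and $\delta_{l-1}\lesssim\delta_l$,
\[
\|g_l-g_{l-1}\|_l^2\lesssim m_l\delta_l^{-2}\|g_l-g_{l-1}\|^2\lesssim m_l\beta_l^2 .
\]
For $j\le l$ we have $\|\cdot\|_j\le\|\cdot\|_l$ and $m_l/m_j\lesssim\theta^{\,l-j}$. Hence
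\[
m_j^{-1/2}\|v-g_j\|_j\lesssim\theta^{(J-j)/2}|v|_1+\sum_{l>j}\theta^{(l-j)/2}\beta_l ,
\]
and \eqref{eq:tail} follows from Young's convolution inequality.
\end{proof}

For the lower bound we need a function that is far from a given coarse space. The next lemma holds for any linear maps $\Pi_E$ from the values on $\N(E)$ to $\PP$ in \eqref{eq:prol}.

\begin{lemma}\label{lem:test}
There is a positive integer $k_0\lesssim1$ with the following property. If $l+k_0\le t\le J$, then some $v\in V_J\setminus\{0\}$ satisfies
\[
\|v-I_l^tz\|_t^2\gtrsim\frac{\varepsilon_t}{\varepsilon_l}\,m_l\,|v|_1^2\qquad\forall z\in V_l .
\]
\end{lemma}

\begin{proof}
Fix $E\in\T_l$. By Assumption~\ref{A2}, for some $k_1\lesssim1$ there is $F\in\T_{l+k_1}$ with $\overline F\subset E$. No node of $\N(F)$ belongs to $\N_l$. So at each of these nodes, $I_l^tz$ takes its value from the polynomial of one of the $k_1$ ancestors of $F$ on the levels $l,\dots,l+k_1-1$. The values on $\N(F)$ determine those inside $F$. Hence the restrictions of the vectors $I_l^tz$ to the nodes in $\overline F$ form a space of dimension less than $N:=k_1(d+1)+1$.

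Choose $N$ disjoint balls of radius $5\varrho\eqsim\delta_l$ in $F$, and choose $k_0\ge k_1$ so large that $\delta_t\le\varrho$. Let $\psi_a$ be a function with Lipschitz constant $1/\varrho$ that equals $1$ within distance $2\varrho$ of the centre of ball number $a$ and vanishes beyond distance $3\varrho$. Let $\phi_a\in V_J$ have the same degrees of freedom as $\psi_a$. The $\phi_a$ have disjoint supports in $F$. By Assumption~\ref{A1}, $|\phi_a|_{1,K}^2\lesssim h^d\varrho^{-2}$, and so $|\phi_a|_1^2\lesssim\delta_l^{d-2}$. Moreover $\psi_a=1$ on $\gtrsim(\delta_l/\delta_t)^d$ elements of $\T_t$. By Lemma~\ref{lem:affine},
\[
\|\phi_a\|_t^2\gtrsim(\delta_l/\delta_t)^dm_t\delta_t^{d-2}=\frac{\varepsilon_t}{\varepsilon_l}\,m_l\,\delta_l^{d-2}.
\]
By the dimension count, some nonzero combination $v$ of the $\phi_a$ is $(\cdot,\cdot)_t$-orthogonal to $I_l^tV_l$. Then $\|v-I_l^tz\|_t\ge\|v\|_t$, and the claim follows.
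\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{A1}--\ref{A3} hold, and use the prolongation \eqref{eq:prol} with either family of forms in Definition~\ref{def:forms}. For all $\nu\ge1$ and all $p_2,\dots,p_J\ge1$,
\[
\frac1\nu\max_{1\le j\le J}\frac{m_j}{P_j}\ \lesssim\ \frac1{1-\sigma}\ \lesssim\ \max_{2\le j\le J}\frac{\tau_jm_j}{P_j}.
\]
Here $\tau_j\lesssim1$ for the non-inherited forms with any ordering and for the inherited forms with a suitable ordering. In all cases $\tau_j\lesssim(1+J-j)^2$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $v\in V_J$ and let $v_j$ be its restriction to $\N_j$. On the children of $E\in\T_{j-1}$ write $w_j=(v-q_E)-(I_{j-1}^jv_{j-1}-q_E)$, with $q_E$ from Lemma~\ref{lem:approx}. Note that $\|v-q_E\|_E^2\le\sum_F\|v-q_E\|_F^2$. By \eqref{eq:onestep} and Proposition~\ref{prop:forms}(a),
\begin{equation}\label{eq:decomp}
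\|w_j\|_j^2\lesssim m_j\gamma_j^2,\qquad\|v_{j-1}\|_{A_{j-1}}^2\lesssim|v|_1^2+m_j\gamma_j^2 .
\end{equation}
Theorem~\ref{thm:abstract} and Proposition~\ref{prop:forms}(b) now give
\[
(B_J^{-1}v,v)_J\lesssim\sum_{j=2}^J\frac{\tau_jm_j}{P_j}\big(\gamma_j^2+m_j^{-1}|v|_1^2\big)\lesssim\Big(\max_j\frac{\tau_jm_j}{P_j}\Big)\A_J(v,v).
\]

\emph{Lower bound.} We show that $m_l/P_l\lesssim\nu/(1-\sigma)$ for every $l$. If $l>J-k_0$, then $m_l\lesssim1$ and there is nothing to prove. Otherwise take $v$ from Lemma~\ref{lem:test} with $t=J$. Every decomposition satisfies $v-I_l^Jv_l=\sum_{j>l}I_j^Jw_j$. By Proposition~\ref{prop:stab},
\[
\frac{m_l}{\varepsilon_l}|v|_1^2\lesssim\Big(\sum_{j>l}\varepsilon_j^{-1/2}\|w_j\|_j\Big)^2
\le\Big(\sum_{j>l}\frac{P_j}{\varepsilon_j}\Big)\sum_{j>l}\frac{\|w_j\|_j^2}{P_j}
\lesssim\frac{P_l}{\varepsilon_l}\sum_{j=2}^J\frac{\|w_j\|_{D_j}^2}{P_j}.
\]
Minimizing and using \eqref{eq:abstract}, we obtain $m_l|v|_1^2\lesssim\nu P_l(B_J^{-1}v,v)_J$, as required. The bounds for $\tau_j$ are Proposition~\ref{prop:forms}(c).
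\end{proof}

\begin{corollary}\label{cor:main}
Let $s=d-1$, fix $\nu\ge1$, and suppose that $\tau_j\lesssim1$. Then the $p$-cycle converges uniformly in $h$ and $J$ if and only if $\delta_j\le Cp^{J-j}h$ for all $j$, with $C$ independent of $h$ and $J$. For the V-cycle,
\[
h/\delta_1\lesssim1-\sigma\lesssim\nu h/\delta_1 .
\]
\end{corollary}

\begin{remark}\label{rem:rich}
For inherited forms and an arbitrary ordering, Theorem~\ref{thm:main} still gives uniform convergence if $s=d-1$ and $\delta_j\le C\lambda^{J-j}h$ with $\lambda<p$. The ordering plays no role for Richardson smoothing, $M_j=\lambda_j\Id$ with $\|A_j\|\le\lambda_j\lesssim1$. Indeed, the proof of Theorem~\ref{thm:abstract} applies with $D_j:=2M_j-A_j\eqsim\Id$ and with $\omega_j$ and $\tau_j$ replaced by $1$.
\end{remark}

\subsection{The prolongation based on the elliptic projector}\label{sec:elliptic}

In this subsection $d=2$ and $k=s=1$. We replace $\Pi_E$ in \eqref{eq:prol} by the elliptic projector $\Pi^\nabla_E$, which is defined by $\nabla\Pi^\nabla_Eu=\nabla_Eu$ and $\int_{\partial E}(u-\Pi^\nabla_Eu)=0$. It coincides with the $L^2$ projector on the enhanced local spaces of \cite{ABBV}. With inherited forms we therefore obtain exactly the algorithm of that paper. The next theorem also holds for the non-inherited forms of \cite{ABBV}, which are stabilized by $\sum_{i\in\N(E)}\dof_i(u-\Pi^\nabla_Eu)^2$, once they are scaled as in Definition~\ref{def:forms}.

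\begin{theorem}\label{thm:elliptic}
For the prolongation based on $\Pi^\nabla_E$ there is $C_*\lesssim1$ such that, for every ordering,
\[
\frac1\nu\max_l\frac{\delta_l/h}{P_l+\dots+P_J}\ \lesssim\ \frac1{1-\sigma}\ \lesssim\ \max_j\frac{C_*^{J-j}}{P_j}.
\]
In particular, the V-cycle has $1-\sigma\lesssim\nu(h/\delta_1)\log(2\delta_1/h)$, while the $p$-cycle with $p\ge C_*$ converges uniformly for all $\nu\ge1$.
\end{theorem}

\begin{proof}
For $E\in\T_j$ we have
\[
\|\Pi^\nabla_Eu\|_{L^\infty(E)}\lesssim\delta_j^{-1}\int_{\partial E}|u|\lesssim n_j^{-1/2}\|u\|_E .
\]
By \eqref{eq:sup}, $\Pi^\nabla_E$ is bounded in $\|\cdot\|_E$. Hence \eqref{eq:triple} and \eqref{eq:onestep} remain valid, and $\sum_F\tn{I_j^{j+1}u}_F^2\lesssim\tn u_E^2$. It follows that Proposition~\ref{prop:forms}(a) holds, for both kinds of forms, with an extra factor $C^{J-j}$. The proof that $D_j\gtrsim\Id$ is unchanged. So $\|D_j\|$, $\omega_j$, $\tau_j$ and $m_j$ all grow at most exponentially in $J-j$, and the upper bound follows as in Theorem~\ref{thm:main}.

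For the lower bound we may again assume $l\le J-k_0$. Take $v$ from Lemma~\ref{lem:test} with $t=l+k_0$. The prolongations preserve nodal values, so every decomposition satisfies
\[
v-I_l^tv_l=\sum_{l<j\le t}I_j^tw_j+\sum_{j>t}w_j\qquad\text{on }\N_t .
\]
The operators $I_j^t$ in the first sum are bounded, by \eqref{eq:onestep} and $k_0\lesssim1$. Therefore
\[
m_l|v|_1^2\lesssim\Big(\sum_{j>l}\|w_j\|_j\Big)^2\lesssim\Big(\sum_{j>l}P_j\Big)\sum_{j>l}\frac{\|w_j\|_{D_j}^2}{P_j},
\]
and \eqref{eq:abstract} applies. For the V-cycle take $l=1$ and use $J\lesssim\log(2\delta_1/h)$.
\end{proof}

Under Assumption~\ref{A2}, the edge condition of \cite{ABBV} amounts to a bound on $J$. In that regime Theorem~\ref{thm:elliptic} gives uniform convergence of the two-level method, the V-cycle and the W-cycle, with one smoothing step and without elliptic regularity. Beyond that regime the W-cycle can fail, as we now show.

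\begin{theorem}\label{thm:example}
Let $\Omega=(0,1)^2$ and $\mu=1$. There is a sequence of hierarchies, with triangular fine meshes, that satisfy Assumptions~\ref{A1}--\ref{A3} with $s=1$ and $\delta_j\lesssim2^{J-j}h$, and on which the following holds. For inherited forms, any fixed $\nu$ and any ordering, the W-cycle based on $\Pi_E$ converges uniformly, while the W-cycle based on $\Pi_E^\nabla$ has $\sigma\to1$.
\end{theorem}

\begin{proof}
\emph{The hierarchy.} Let $b:=1023$ and $R\ge3$. For $0\le r\le R$, let $\Q_r$ be the grid of squares of side $b^{r-R}/2$. On $Q\in\Q_r$, $r\ge1$, we use local coordinates in which $Q=(-b/2,b/2)\times(0,b)$. In these coordinates the squares of $\Q_{r-1}$ have side $1$, and those of $\Q_0$ have side $\eta:=b^{1-r}$. Let
\[
T_Q:=\{|x|<b/2-1,\ 0<y<1\}\cup\{|x|<1/2,\ 0<y<b-1\}.
\]
This is an inverted T of area $2(b-2)$. Its closure meets $\partial Q$ in a segment $\Gamma_Q$ of length $b-2$, centred on the bottom side. Let $\Q_r'$ be the mesh formed by the polygons $T_Q$ and $Q\setminus\overline{T_Q}$, $Q\in\Q_r$.

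The mesh $\T_J$ is obtained by cutting each square of $\Q_0$ along a diagonal, and $\T_{J-1}:=\Q_0$. Towards the coarser levels there follow, for $r=1,\dots,R$, one copy of $\Q_r'$ and nine copies of $\Q_r$. We say that these ten levels have generation $r$, and that the two finest levels have generation $0$. The assumptions hold uniformly in $R$. In generation $r$ we have $\delta_j/h\eqsim1023^r$ and $P_j=2^{J-j}\eqsim1024^r$. The assertion for $\Pi_E$ thus follows from Theorem~\ref{thm:main}. From now on we use $\Pi_E^\nabla$.

\emph{An amplified functional.} For $Q\in\Q_r$, $r\ge1$, let $\ell_Q(u)$ be the mean of $u-\Pi^\nabla_Qu$ over $\Gamma_Q$. In terms of the means of $u$ over $\Gamma_Q$ and over the four sides of $Q$,
\begin{equation}\label{eq:ell}
\ell_Q(u)=u_\Gamma-\tfrac34u_{\rm bottom}+\tfrac14(u_{\rm top}-u_{\rm left}-u_{\rm right}).
\end{equation}
This functional vanishes on $\PP$. Let $u\in I_j^JV_j$, and let $Q$ be contained in an element of $\T_j$. We claim that
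\begin{equation}\label{eq:amplify}
|u|_{1,Q}^2\gtrsim(4b^2)^r\,\ell_Q(u)^2 .
\end{equation}
For $r=1$ this follows from the trace and Poincar\'e inequalities. Let $r\ge2$, and consider the squares $Q_a:=(-\frac12,\frac12)\times(a,a+1)$, $a=1,\dots,b-3$, of $\Q_{r-1}$. By induction it suffices to show that $\sum_a\ell_{Q_a}(u)^2\ge4b^2\ell_Q(u)^2$.

To prove this we may subtract an affine function and assume $\Pi^\nabla_Qu=0$. Then $u$ vanishes at the nodes of $\partial T_Q\setminus\Gamma_Q$. Hence $\pi:=\Pi^\nabla_{T_Q}u$ satisfies
\[
\partial_y\pi=-\frac1{|T_Q|}\int_{\Gamma_Q}u=-\frac12\ell_Q(u).
\]
The function $u$ vanishes on the closed vertical sides of $Q_a$ and equals $\pi$ at the other nodes of $\partial Q_a$. By \eqref{eq:ell},
\[
\ell_{Q_a}(u)=\pi(0,a)-(1-\eta)\big(\tfrac34\pi(0,a)-\tfrac14\pi(0,a+1)\big).
\]
These numbers form an arithmetic progression with difference $-\frac14(1+\eta)\ell_Q(u)$. The squares of $N$ terms of a progression with difference $c$ add up to at least $c^2N(N^2-1)/12$. Therefore
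\[
\sum_a\ell_{Q_a}(u)^2\ge\frac{(b-2)(b-3)(b-4)}{192}\,\ell_Q(u)^2\ge4b^2\ell_Q(u)^2,
\]
which proves \eqref{eq:amplify}.

\emph{The diagonal entries.} Let $l$ be the level of $\Q_R'$. Fix a square of $\Q_{R-1}$, independent of $R$, whose closure lies inside an element of $\T_l$. Let $Y$ be the set of fine vertices on its left side that are not vertices of $\Q_1$. We claim that
\begin{equation}\label{eq:diag}
\A_j(\varphi_i^j,\varphi_i^j)\gtrsim4^r\qquad\text{for $i\in Y$ and all levels $j>l$ of generation $r$.}
\end{equation}
For $r\le1$ this follows from $D_j\gtrsim\Id$. Let $r\ge2$ and $u:=I_j^J\varphi_i^j$. The node $i$ lies on a vertical side of some $Q\in\Q_r$ and is not a corner of $Q$.

If $\T_j=\Q_r$, then $\ell_Q(u)=-\frac14b^{-r}$, and \eqref{eq:amplify} gives \eqref{eq:diag}. If $\T_j=\Q_r'$, the elliptic projection $\pi$ of $u$ on $Q\setminus\overline{T_Q}$ has $|\partial_x\pi|\ge\eta/b^2$. Let $Q'\in\Q_{r-1}$ be the square in the top row of $Q$ with centre at abscissa $x\in\{2,3\}$. The function $u$ vanishes on the closed top side of $Q'$ and equals $\pi$ at the other nodes of $\partial Q'$. Applying \eqref{eq:ell} to $u-\pi$, we get $\ell_{Q'}(u)=-\frac14(1-\eta)\pi(x,b)$. So $|\ell_{Q'}(u)|\gtrsim b^{-r}$ for one of the two squares, and \eqref{eq:amplify} for $Q'$ gives \eqref{eq:diag}.

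\emph{Conclusion.} Let $v\in V_J$ interpolate $x(1-x)y(1-y)$, now in global coordinates. Then $|v|_1\lesssim1$. On the fixed segment containing $Y$ the interpolated function is not affine, so $\sum_{i\in Y}\dof_i(v-q)^2\gtrsim\#Y\gtrsim b^R$ for all $q\in\PP$. For any decomposition, $v=I_l^{l+1}v_l+\sum_{j>l}w_j$ on $Y$, and the first term is affine there. By \eqref{eq:diag} and the Cauchy--Schwarz inequality,
\[
b^R\lesssim\sum_{i\in Y}\Big(\sum_{j>l}\dof_i(w_j)\Big)^2
\lesssim\Big(\sum_{r<R}\frac{1024^r}{4^r}\Big)\sum_{j>l}\frac{\|w_j\|_{D_j}^2}{P_j}.
\]
Theorem~\ref{thm:abstract} now gives $1-\sigma\lesssim\nu(256/1023)^R$, which tends to $0$ as $R\to\infty$.
\end{proof}

\section{Implementation at linear cost}\label{sec:cost}

We return to the general setting and to the projector $\Pi_E$. Level $j$ has $\eqsim\varepsilon_j\#\T_J$ nodes. For $s=d-1$, uniform convergence with fixed $\nu$ requires $P_j$ to be at least of order $1/\varepsilon_j$, so every level costs at least as much as the finest one. This can be avoided by keeping only affine traces on the coarse faces. Related reductions are used for curved edges in \cite{curved} and for agglomerated faces in \cite{BM1}.

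For $j<J$, call two nodes of $\N_j$ that are not on $\partial\Omega$ equivalent if they belong to the same elements of $\T_j$. Every element has a bounded number of neighbours, so every $\N(E)$ contains a bounded number of classes. Let $\widetilde V_j\subset V_j$ consist of the vectors that agree on each class with some affine function, and let $\widetilde V_J:=V_J$. We take an orthogonal basis of $\widetilde V_j$ made of at most $d+1$ vectors supported in each class.

For $j<J$, a class of level $j$ is either contained in a class of level $j-1$ or interior to one element of $\T_{j-1}$. By \eqref{eq:prol}, $I_{j-1}^j$ thus maps $\widetilde V_{j-1}$ into $\widetilde V_j$. The \emph{reduced method} is the algorithm of Section~\ref{sec:mg} on the spaces $\widetilde V_j$, with the restrictions of the forms in Definition~\ref{def:forms}.

\begin{theorem}\label{thm:cost}
Let Assumptions~\ref{A1}--\ref{A3} hold. For both families of forms, every ordering and every $\nu\ge1$, the reduced method satisfies
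\[
\frac1{1-\sigma}\lesssim\max_j\frac{m_j}{P_j}.
\]
If $P_j\eqsim m_j$ and $\#\T_1\lesssim1$, it converges uniformly and one cycle takes $\lesssim\nu\,\#\T_J$ operations. The choice $p_{j+1}:=\lceil m_j/P_{j+1}\rceil$ always gives $P_j\eqsim m_j$. So does the W-cycle if $s=d-1$ and $\delta_j\eqsim2^{J-j}h$.
\end{theorem}

\begin{proof}
By locality, the reduced stiffness and prolongation matrices have a bounded number of nonzero entries in each row and column. The entries of $D_j^{-1/2}A_jD_j^{-1/2}$ have modulus at most $1$, so $\omega_j,\tau_j\lesssim1$. Also $D_j\lesssim\Id$ by Proposition~\ref{prop:forms}(a).

Given $v\in V_J$, let $v_j$ be its restriction to $\N_j$, and let $\tilde v_j$ be the orthogonal projection of $v_j$ onto $\widetilde V_j$. On each class we compare $v_j$ with the polynomial $q_E$ of Lemma~\ref{lem:approx}, for one element $E\in\T_j$ containing the class. This gives $\|v_j-\tilde v_j\|_j^2\le m_{j+1}\gamma_{j+1}^2$ for $j<J$. Put $\gamma_{J+1}:=0$. The operators $I_{j-1}^j$ and $A_{j-1}$ have bounded norm, so \eqref{eq:decomp} yields
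\[
\|\tilde v_j-I_{j-1}^j\tilde v_{j-1}\|_j^2+\|\tilde v_{j-1}\|_{A_{j-1}}^2\lesssim|v|_1^2+m_j(\gamma_j^2+\gamma_{j+1}^2).
\]
The bound for $\sigma$ follows as in Theorem~\ref{thm:main}.

One visit to level $j$ costs $\lesssim\nu\,\#\T_j\eqsim\nu(h/\delta_j)^d\#\T_J$ operations. If $P_j\eqsim m_j$, the cost of a cycle is therefore
\[
\lesssim\nu\,\#\T_J\sum_j(\delta_j/h)^{s-2d+2}\lesssim\nu\,\#\T_J,
\]
because $s<d\le2d-2$. Finally, $m_{j+1}\le m_j$, so downward induction shows that the stated choice of $p_{j+1}$ gives $m_j\le P_j\le2m_j$.
\end{proof}

\section{Conclusions}\label{sec:concl}

On agglomerated virtual element hierarchies of arbitrary depth, the convergence rate is governed by the largest ratio $m_j/P_j$. In two dimensions, uniform convergence means that each level is visited at least as often, up to a constant, as its elements have edges. With the least-squares prolongation this condition is necessary and sufficient, with one smoothing step and without elliptic regularity. With the elliptic projector it is not sufficient. The V-cycle violates it as soon as $\delta_1/h$ is unbounded.

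Some questions remain. For inherited forms on the unreduced spaces, sufficiency in the borderline case was proved only for a suitable Gauss--Seidel ordering and for Richardson smoothing. We do not know whether the factor $(1+J-j)^2$ can be removed for every ordering. Our upper bounds are uniform in $\nu$, but unlike those of \cite{ABBV} they do not give a rate of decay as $\nu\to\infty$. The meshes are quasi-uniform, and the constants depend on the order $k$ and on the contrast of $\mu$. We have not studied the size of the constants numerically.

\end{document}
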